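\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\1}{\mathbf 1}
\newcommand{\calB}{\mathcal B}
\newcommand{\calN}{\mathcal N}
\newcommand{\calP}{\mathcal P}
\newcommand{\calS}{\mathcal S}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\newcommand{\bigO}{\mathcal O}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfk}{\mathsf k}
\newcommand{\sfS}{\mathsf S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Entanglement across the edge of a droplet]{Szeg\H{o} kernels and entanglement across the edge of a two-dimensional droplet}
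\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider determinantal Coulomb gases, or integer quantum Hall droplets, in general analytic potentials. For a region whose boundary crosses the edge of the droplet, we expand the entanglement entropy up to and including the constant term. The area law is corrected by a universal logarithm and by a determinant formed from the Szeg\H{o} kernel of the exterior domain. This proves the chiral edge formula predicted by Estienne and St\'ephan for the integer quantum Hall disc, and extends it to droplets and regions without symmetry. The expansion also holds for R\'enyi entropies of order $\alpha\ge1$ and for the even cumulants of the number of particles. As a consequence, the mutual information of two regions has a conformally invariant limit.
\end{abstract}

\maketitle

\section{Introduction and main results}

A determinantal Coulomb gas in the plane describes $n$ free fermions in the lowest Landau level. The particles fill a compact set $S$, the droplet. If a region $\Omega$ is cut out of the interior of $S$, then its entanglement entropy and its number variance grow like $\sqrt n$ times the length of the cut. This is the area law.

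Here we let the cut cross the edge of the droplet. Estienne and St\'ephan \cite{ES} argued that the edge then adds the entropy of a one-dimensional chiral fermion. For a half-plane droplet they supported this by a cumulant calculation. For a disc they computed the variance, but were unable to show that the edge contribution is Gaussian, and the entropy formula was checked only numerically. We prove their formula for a general class of potentials and regions.

Our starting point is the description of long-range edge correlations by the reproducing kernel of a weighted Hardy space, due to Ameur and Cronvall \cite{AC} and developed further by Ameur and Jahic \cite{AJ}. Those works sum approximations of the wavefunctions of highest degree, at points a fixed distance apart. The logarithm in the entropy is accumulated over all distances between $n^{-1/2}$ and $1$. We therefore carry the summation through all these scales, and show that the Hardy space projection determines the spectral quantity of interest to within $o(1)$.

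\subsection{Ensembles and regions}

\subsubsection{Background from potential theory}
Put $dA=\pi^{-1}d^2z$ and $\Delta=\partial\bar\partial$. Let $Q:\C\to\R$ be $C^2$-smooth, with $\liminf_{z\to\infty}Q(z)/\log|z|^2>1$. The Coulomb gas in the potential $Q$ is the probability measure proportional to
$$\prod_{i<j}|z_i-z_j|^2\prod_{j=1}^ne^{-nQ(z_j)}\,dA(z_j).$$

For $0<\tau\le 1$, let $\check Q_\tau$ be the largest subharmonic minorant of $Q$ which is at most $2\tau\log|z|+\bigO(1)$ at infinity. The support of $\Delta\check Q_\tau$ is denoted $S_\tau$, and $S=S_1$ is the droplet; see \cite{ST}.

\subsubsection{Class of potentials and regions}
We make the assumptions of \cite{HW}: $Q$ is real-analytic and $\Delta Q>0$ near $S$, the coincidence set $\{Q=\check Q_1\}$ equals $S$, and $\Gamma=\partial S$ is a regular real-analytic Jordan curve. Let $U=\hat\C\setminus S$, and let $\phi$ be the conformal map of $U$ onto the exterior of the unit circle $\T$ with $\phi(\infty)=\infty$ and $\phi'(\infty)>0$.

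A Borel set $\Omega\subset\C$ is called \emph{admissible} if the following holds.
\begin{enumerate}
\item In a neighbourhood of $S$, the boundary $\partial\Omega$ consists of finitely many disjoint simple curves, each having $\Omega$ on exactly one side. Each curve is made of finitely many regular analytic arcs, which continue analytically past their endpoints.
\item $\partial\Omega$ meets $\Gamma$ in $2m\ge2$ \emph{crossing points} $p$. At each of them it is analytic and makes an angle $\theta_p\in(0,\pi/2]$ with $\Gamma$.
\item At each \emph{corner} $q$ in the interior of $S$, the region $\Omega$ has an opening angle $\theta_q\in(0,2\pi)$.
\end{enumerate}
Up to endpoints, $\Omega\cap\Gamma$ consists of $m$ arcs. We denote the initial and terminal points of the $i$th arc by $p_i$ and $p_i'$, and put $u_i=\phi(p_i)$, $u_i'=\phi(p_i')$.

\subsubsection{The correlation kernel and the entropy}
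Let $e_{j,n}$, $j\ge0$, be the orthonormal system in $L^2(dA)$ obtained from $z^je^{-nQ/2}$ by the Gram--Schmidt process. The gas is determinantal with kernel
$$K_n(z,w)=\sum_{j=0}^{n-1}e_{j,n}(z)\overline{e_{j,n}(w)}.$$
We use the same symbol for a kernel and for its integral operator, so $K_n$ is an orthogonal projection. The R\'enyi entropy of order $\alpha$ of the region $\Omega$ is (cf.~\cite{CE})
$$\Ent_{\alpha,n}(\Omega)=\Tr f_\alpha(K_n\1_\Omega K_n),\qquad f_\alpha(t)=\frac{\log(t^\alpha+(1-t)^\alpha)}{1-\alpha}.$$
For $\alpha=1$ we take $f_1(t)=-t\log t-(1-t)\log(1-t)$, which gives the von Neumann entropy.

More generally, we call $f$ a \emph{test function} if $f(t)=\eta(\sqrt{t(1-t)})$ on $[0,1]$, where $\eta\in C^1(\R)\cap C^2(\R\setminus\{0\})$ is real, even and compactly supported, and
\begin{equation}\label{eta}
\eta(0)=0,\qquad |\eta''(s)|\le C\log(2+1/|s|).
\end{equation}
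Each $f_\alpha$ with $\alpha\ge1$ is a test function. Indeed, it is an analytic function of $t(1-t)$ near $t=1/2$, while $f_\alpha'(t)=\bigO(\log\frac1t)$ and $f_\alpha''(t)=\bigO(\frac1t)$ as $t\to0$. Polynomials in $t(1-t)$ without constant term are test functions too.

\subsection{The Szeg\H{o} kernel and two coefficients}
Let $h$ be analytic in $U$ and real at $\infty$, with $\re h=\frac12\log\Delta Q$ on $\Gamma$. The Hardy space of functions on $U$ vanishing at $\infty$, with squared norm $\oint_\Gamma|g|^2(\Delta Q)^{-1/2}|dz|$, has the reproducing kernel
$$\sfS(z,w)=\frac1{2\pi}\frac{\sqrt{\phi'(z)}\,\overline{\sqrt{\phi'(w)}}\,e^{\frac12(h(z)+\overline{h(w)})}}{\phi(z)\overline{\phi(w)}-1}.$$
To an admissible region we associate the number
\begin{equation}\label{Wdef}
W(\Omega)=-2\log\bigg|\det\bigg(\frac{2\pi\,\sfS(p_i,p_j')}{\sqrt{\Delta Q(p_i)\Delta Q(p_j')}}\bigg)_{i,j=1}^m\bigg|.
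\end{equation}
By Cauchy's determinant formula,
\begin{equation}\label{Wexp}
W(\Omega)=\sum_p\log\frac{\sqrt{\Delta Q(p)}}{|\phi'(p)|}+2\log\frac{\prod_{i,j}|u_i-u_j'|}{\prod_{i<j}|u_i-u_j||u_i'-u_j'|},
\end{equation}
where $p$ runs over all $2m$ crossing points.

With $\Phi$ the standard normal distribution function, we also put
$$\sfa(f)=\frac1{2\pi}\int_\R f(\Phi(t))\,dt,\qquad \sfk(f)=\frac1{4\pi^2}\int_0^1\frac{f(t)}{t(1-t)}\,dt.$$

\subsection{Main results on entropies and cumulants}

\begin{thm}\label{main}
For each test function $f$ there are functions $\sfc_f$ on $(0,\pi/2]$ and $\sfb_f$ on $(0,2\pi)$, depending only on $f$, such that for every potential $Q$ as above and every admissible $\Omega$,
\begin{align*}
\Tr f(K_n\1_\Omega K_n)&=\sfa(f)\sqrt n\int_{\partial\Omega\cap S}\sqrt{\Delta Q}\,|dz|+\sfk(f)\big(m\log n+W(\Omega)\big)\\
&\quad+\sum_p\sfc_f(\theta_p)+\sum_q\sfb_f(\theta_q)+\bigO\big((\log n)^{-1/4}\big),\qquad n\to\infty.
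\end{align*}
The sums are over crossing points $p$ and corners $q$, and $\sfb_f(\pi)=0$.
\end{thm}

The constants $\sfc_f$ and $\sfb_f$ are limits of traces formed from the Faddeeva and Ginibre kernels; see \eqref{consts}.

\begin{cor}\label{entcor}
For $\alpha\ge1$, the entropy $\Ent_{\alpha,n}(\Omega)$ has the expansion in Theorem \ref{main} with
$$\sfk(f_\alpha)=\frac1{24}\Big(1+\frac1\alpha\Big).$$
In particular, each arc of the edge inside $\Omega$ adds $\frac1{12}\log n$ to the von Neumann entropy.
\end{cor}

\begin{cor}\label{cumcor}
Every even cumulant of the number of particles in $\Omega$ has an expansion as in Theorem \ref{main}. For the variance, $\sfk=1/(4\pi^2)$. For the cumulants of orders $4,6,\ldots$ we have $\sfk=0$, so that both the logarithm and the non-local term $W(\Omega)$ are absent.
\end{cor}

\subsection{Mutual information}
The area terms and the local constants cancel when separated regions are combined.

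\begin{cor}\label{mutual}
Let $\Omega_1,\Omega_2$ be admissible with disjoint closures, and let $\alpha\ge1$. Then
$$\Ent_{\alpha,n}(\Omega_1)+\Ent_{\alpha,n}(\Omega_2)-\Ent_{\alpha,n}(\Omega_1\cup\Omega_2)$$
converges to $\sfk(f_\alpha)\,(W(\Omega_1)+W(\Omega_2)-W(\Omega_1\cup\Omega_2))$. If each region contains a single arc of $\Gamma$, the limit is
$$\frac1{12}\Big(1+\frac1\alpha\Big)\log\frac{|u_1-u_2||u_1'-u_2'|}{|u_1-u_2'||u_2-u_1'|}.$$
\end{cor}

Thus the limit is determined by the positions of the crossing points with respect to harmonic measure in $U$.

\subsection{Two concrete examples}
Let $Q=|z|^2$, so that $S$ is the unit disc and $\phi(z)=z$. For $0<r<1$ and $0<\theta<2\pi$, put $\Omega_\theta=\{|z|>r,\ 0<\arg z<\theta\}$. This region has two crossing points and two corners, all at right angles. The cut has length $2(1-r)+r\theta$, and $W(\Omega_\theta)=2\log(2\sin\frac\theta2)$. Hence, for $\alpha\ge1$,
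\begin{multline}\label{ESformula}
\Ent_{\alpha,n}(\Omega_\theta)+\Ent_{\alpha,n}(\Omega_{2\pi-\theta})-2\Ent_{\alpha,n}(\Omega_\pi)\\
\longrightarrow\frac16\Big(1+\frac1\alpha\Big)\log\sin\frac\theta2.
\end{multline}
This is the formula predicted in \cite{ES} for the integer quantum Hall disc.

Next let $Q=(|z|^2-\sigma\re z^2)/(1-\sigma^2)$ with $0\le\sigma<1$, and let $\Omega$ be the upper half-plane. Here $\phi^{-1}(u)=u+\sigma/u$, and
$$\Ent_{1,n}(\Omega)=2\sfa(f_1)\sqrt{n\,\frac{1+\sigma}{1-\sigma}}+\frac1{12}\log\Big(4n\,\frac{1-\sigma}{1+\sigma}\Big)+2\sfc_{f_1}(\pi/2)+o(1).$$

\subsection{Comments and related work}
For systems without an edge, the area law was proved by Charles and Estienne \cite{CE} on compact K\"ahler manifolds, and by Leschke, Sobolev and Spitzer \cite{LSS} for the Landau Hamiltonian. For general potentials, Marzo, Molag and Ortega-Cerd\`a \cite{MMO} found the leading term of the number variance for sets inside the bulk and for microscopic dilations of the droplet. Centred discs in the Ginibre ensemble are treated in \cite{LMS}. In none of these works does the cut cross the edge.

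For crossing cuts the closest work is \cite{ES}. We know of no earlier proof of the logarithmic term in the entropy of a finite droplet, even for $Q=|z|^2$, or of the logarithmic term in the variance for a non-radial potential.

The coefficient $\sfk(f)$ is familiar from the theorem of Landau and Widom \cite{LW}. The expression for several arcs is that of Casini and Huerta \cite{CH} for a chiral fermion; the corresponding mutual information was derived rigorously by Longo and Xu \cite{LX}. The reduction of several arcs to one by a rational map, used in Lemma \ref{arcs}, is close to the multilocal fermionization of Rehren and Tedesco \cite{RT}. Long-range edge correlations go back at least to Forrester and Jancovici \cite{FJ}. For the local edge limit, see \cite{HW,CW}.

We do not treat R\'enyi orders $\alpha<1$, odd cumulants, droplets with several boundary components, or the outposts of \cite{AJ}. The predictions in \cite{ES} for Laughlin states are beyond our methods. We do not expect the error term in Theorem \ref{main} to be sharp.

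\subsection{Plan of this paper}
Section \ref{sec2} contains the operator estimates and the computations for Szeg\H{o} kernels on the circle. In Section \ref{sec3} we approximate the wavefunctions near the edge. In Section \ref{sec4} we deduce approximations of $K_n$ along the edge, at the vertices of the cut, and along the cut. Section \ref{sec5} splits the trace into these parts, and Section \ref{sec6} completes the proofs.

\smallskip
\noindent\emph{Notation.} Constants $c,C>0$ may depend on $Q,\Omega,f$. We write $X\lesssim Y$ if $|X|\le C(\log n)^CY$. A quantity is \emph{small} if it is $\bigO(n^{-c})$ for some $c>0$, and \emph{negligible} if it is $\bigO(n^{-k})$ for every $k$. The trace and Hilbert--Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$.

\section{Traces and Szeg\H{o} kernels}\label{sec2}

Fix a test function $f$ and its $\eta$. By \eqref{eta}, $\eta'$ is H\"older continuous of order $1/2$. For an operator $K$ and sets $\Omega,Z$ we write
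$$K^\Omega=\1_\Omega K\1_{\Omega^c}+\1_{\Omega^c}K\1_\Omega,\qquad K_Z=\1_ZK\1_Z.$$
For a self-adjoint trace class operator $T$ we put $F[T]=\frac12\Tr\eta(T)$.

If $X=\1_{\Omega^c}K_n\1_\Omega$, then $X^*X=(K_n)_\Omega-(K_n)_\Omega^2$. The non-zero eigenvalues of $K_n^\Omega=X+X^*$ are therefore $\pm\sqrt{t(1-t)}$, where $t\in(0,1)$ runs through the eigenvalues of $K_n\1_\Omega K_n$. Thus
\begin{equation}\label{reform}
\Tr f(K_n\1_\Omega K_n)=F[K_n^\Omega].
\end{equation}

\subsection{Perturbation and gluing}
For self-adjoint trace class $T,T'$ and real $g\in C^1$ with $g(0)=0$, we shall use the standard facts
\begin{equation}\label{lip}
\begin{gathered}
\tfrac d{dt}\Tr g(T+tT')=\Tr\big(g'(T+tT')T'\big),\\
|\Tr g(T)-\Tr g(T')|\le\|g'\|_\infty\|T-T'\|_1,\\
\|g(T)-g(T')\|_2\le\|g'\|_\infty\|T-T'\|_2.
\end{gathered}
\end{equation}

\begin{lem}\label{pert}
Let $T$ and $T'=T+E$ be self-adjoint, with trace norms at most $n^2$.

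{\rm(a)} If $\Pi$ is an orthogonal projection with $(1-\Pi)E(1-\Pi)=0$, then
$$F[T']-F[T]\lesssim(\|T\Pi\|_2+\|E\|_2)\|E\|_2+n^{-1}.$$

{\rm(b)} If $J$ is an antiunitary involution commuting with $T$, then
$$F[T']-F[T]\lesssim\|T\|_2\|E+JEJ\|_2+\|E\|_2^2+n^{-1}.$$
\end{lem}

\begin{proof}
Convolve $\eta$ with an even mollifier at scale $n^{-6}$ and subtract the value at $0$. The resulting function $\eta_n$ satisfies
$$\|\eta'-\eta_n'\|_\infty\le Cn^{-3},\qquad\|\eta_n''\|_\infty\le C\log n,\qquad|\eta_n'(s)|\le C|s|\log n.$$
Replacing $\eta$ by $\eta_n$ changes the traces by $\bigO(1/n)$. By \eqref{lip},
$$|\Tr\eta_n(T')-\Tr\eta_n(T)-\Tr(\eta_n'(T)E)|\le C\log n\,\|E\|_2^2.$$

In case (a), write $E=\Pi E+(1-\Pi)E\Pi$ and use $\|\eta_n'(T)\Pi\|_2\le C\log n\,\|T\Pi\|_2$. In case (b), the real number $\Tr(\eta_n'(T)E)$ is unchanged when $E$ is replaced by $JEJ$, hence also when $E$ is replaced by $\frac12(E+JEJ)$.
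\end{proof}

\begin{lem}\label{glue}
Let $T$ be self-adjoint and of trace class, with $\|T\|\le1$. Let $\Pi_0,\ldots,\Pi_N$ be orthogonal projections with sum $1$ such that
\begin{equation}\label{block}
\|\Pi_iT\Pi_j\|_1\le Me^{-c|i-j|},\qquad i\ne j.
\end{equation}
Let $T_{[i,j]}$ be the compression of $T$ to the range of $\Pi_i+\cdots+\Pi_j$. Then
$$F[T]=F[T_{[0,N-1]}]+F[T_{[1,N]}]-F[T_{[1,N-1]}]+\bigO(N^{-1/4}),$$
with a constant depending only on $M,c,\eta$.
\end{lem}

\begin{proof}
Put
$$D(g)=\Tr\big(g(T)-g(T_{[0,N-1]})-g(T_{[1,N]})+g(T_{[1,N-1]})\big).$$
Deleting the blocks with $|i-j|>\sqrt N$ changes $T$ by $\bigO(N^2e^{-c\sqrt N})$ in trace norm. By \eqref{lip} we may assume that these blocks vanish, that $N$ is large, and that $\|T\|\le2$.

The blocks joining the index $0$ to the other indices have total trace norm $\bigO(1)$. So for $k=N-1$ and $k=N$,
$$\Tr g(T_{[0,k]})-\Tr g(T_{[1,k]})=\Tr g(T_{[0,0]})+\bigO\big(\max_{[-2,2]}|g'|\big).$$
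Hence $|D(g)|\le C\max_{[-2,2]}|g'|$.

If $g(s)=s^k$, expand the traces as sums over closed walks of length $k$ in $\{0,\ldots,N\}$. Only walks visiting both $0$ and $N$ contribute to $D(g)$, and for $1\le k\le\sqrt N$ there are none. By Jackson's theorem there is a polynomial $g$ of degree at most $\sqrt N$ with $g(0)=0$ and $|\eta'-g'|\le CN^{-1/4}$ on $[-2,2]$. Then $D(\eta)=D(\eta-g)=\bigO(N^{-1/4})$.
\end{proof}

\subsection{Two translation invariant models}
For $\zeta=x+iy$ and $\xi=x'+iy'$, the Ginibre kernel in the Landau gauge is
\begin{equation}\label{Gdef}
G(\zeta,\xi)=e^{\frac12(\zeta+\bar\xi)^2-x^2-x'^2}=\frac1{\sqrt{2\pi}}\int_\R e^{-(x+t/2)^2-(x'+t/2)^2-it(y-y')}\,dt.
\end{equation}
The Faddeeva kernel $H(\zeta,\xi)$ is the same integral taken over $t>0$. Both $G$ and $H$ are orthogonal projections on $L^2(dA)$, and so is $G-H$. We have $|G(\zeta,\xi)|=e^{-|\zeta-\xi|^2/2}$ and $H(\zeta,\zeta)=\Phi(-2x)$.

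Any of the projections $K=G,H,K_n$ is the integral over $u$ of the rank one operators $K(\cdot,u)\otimes\overline{K(\cdot,u)}$. Therefore
\begin{equation}\label{fact}
\|\1_YK\1_{Y'}\|_1\le\int\|K(\cdot,u)\|_{L^2(Y)}\|K(\cdot,u)\|_{L^2(Y')}\,dA(u).
\end{equation}

Let $\Theta(\Lambda)$ be the value of $F$ on the compression of $G^{\{x<0\}}$ to the strip $0\le y\le\Lambda$. Let $\mathcal C$ be convolution by $1/(4\pi\cosh(s/2))$ on $L^2(\R)$, and let $\Psi(\Lambda)$ be the value of $F$ on the compression of $\left(\begin{smallmatrix}0&\mathcal C\\ \mathcal C&0\end{smallmatrix}\right)$ to $L^2([0,\Lambda];\C^2)$.

\begin{lem}\label{kac}
There are constants $\sfa_0,\sfk_0$, depending only on $f$, such that as $\Lambda\to\infty$,
$$\Theta(\Lambda)=\sfa(f)\Lambda+\sfa_0+\bigO(\Lambda^{-1/4}),\qquad\Psi(\Lambda)=\sfk(f)\Lambda+\sfk_0+\bigO(\Lambda^{-1/4}).$$
\end{lem}

\begin{proof}
In both cases we compress a translation invariant operator $T$ acting on vector-valued functions on $\R$. For intervals $I,I'$ of length at most $2$,
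$$\|\1_IT\1_{I'}\|_1\le Ce^{-c\dist(I,I')}.$$
For $G$ this follows from \eqref{fact}. For $\mathcal C$ it holds because the kernel and its derivatives decay exponentially.

Let $\Xi$ stand for $\Theta$ or $\Psi$, and let $\hat T(t)$ be the Fourier multiplier of $T$. We claim that
\begin{equation}\label{slope}
\frac{\Xi(\Lambda)}\Lambda\longrightarrow\gamma:=\frac1{4\pi}\int_\R\Tr\eta(\hat T(t))\,dt.
\end{equation}
Since $\|\1_{[0,\Lambda]}T(1-\1_{[0,\Lambda]})\|_1\le C$, we have
$$\Tr(T_{[0,\Lambda]})^k=\Tr(T^k)_{[0,\Lambda]}+\bigO(1)=\frac\Lambda{2\pi}\int_\R\Tr\hat T(t)^k\,dt+\bigO(1).$$
This proves \eqref{slope} for polynomials. Both sides of \eqref{slope} are bounded by $C\max_{[-1,1]}|\eta'|$, so the claim follows by approximation.

By \eqref{Gdef}, the multiplier of $G$ is the projection onto the Gaussian $e^{-(x+t/2)^2}$. In the first case $\hat T(t)$ thus has the non-zero eigenvalues $\pm\sqrt{\Phi(t)(1-\Phi(t))}$, and $\gamma=\sfa(f)$. In the second case the eigenvalues are $\pm1/(2\cosh\pi t)=\pm\sqrt{s(1-s)}$, where $s=1/(1+e^{2\pi t})$, and $\gamma=\sfk(f)$.

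Split an interval into consecutive parts of lengths $\Lambda_1,\Lambda,\Lambda_2$, and divide the middle part into intervals of length between $1$ and $2$. Lemma \ref{glue} gives, uniformly in $\Lambda_1,\Lambda_2\ge0$,
$$\Xi(\Lambda_1+\Lambda+\Lambda_2)-\Xi(\Lambda+\Lambda_2)=\Xi(\Lambda_1+\Lambda)-\Xi(\Lambda)+\bigO(\Lambda^{-1/4}).$$
Average over $\Lambda_2=0,\Lambda_1,\ldots,k\Lambda_1$ and let $k\to\infty$. By \eqref{slope}, the left side tends to $\gamma\Lambda_1$. Hence $\Xi(\Lambda)-\gamma\Lambda$ converges at the stated rate.
\end{proof}

\subsection{The Szeg\H{o} projection on several arcs}
Let $\calP$ be the orthogonal projection of $L^2(\T,|du|/2\pi)$ onto the span of $u^{-1},u^{-2},\ldots$. Off the diagonal its kernel is $1/(u\bar u'-1)=u'/(u-u')$.

\begin{lem}\label{arcs}
{\rm(a)} If $I,I'\subset\T$ satisfy $\dist(I,I')\ge d$ and $\operatorname{diam}I\le C_0d$, then $\|\1_I\calP\1_{I'}\|_1\le C\sqrt{|I|/d}$, where $C$ depends only on $C_0$.

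{\rm(b)} Let $u_1,u_1',\ldots,u_m,u_m'$ be points of $\T$ in cyclic order. Let $I$ be the union of the arcs from $u_i$ to $u_i'$, and put
$$\rho(u)=\prod_{i=1}^m\frac{|u-u_i|}{|u-u_i'|}.$$
For $0<x_1<x_2$ and $Z=\{x_1<\rho<x_2\}$ we have $F[(\calP^I)_Z]=m\,\Psi(\log(x_2/x_1))$.
\end{lem}

\begin{proof}
(a) Divide $I$ into boundedly many pieces of diameter at most $d/2$, and choose a point $u_0$ in each piece. In the expansion
$$\frac1{u-u'}=\sum_{k\ge0}\frac{(u_0-u)^k}{(u_0-u')^{k+1}},$$
the $k$th term has rank one and norm at most $C2^{-k}\sqrt{|I|/d}$.

(b) A unimodular multiple $\mathcal R$ of $\prod(u-u_i)/(u-u_i')$ is real on $\T$ and positive precisely on $I$. Its zeros and poles interlace, so it takes each real value $m$ times on $\T$, and hence nowhere else. For one choice of sign, $B=(\mathcal R\mp i)/(\mathcal R\pm i)$ is therefore a Blaschke product of degree $m$.

The space $\mathcal K=H^2\ominus BH^2$ has dimension $m$, and
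$$H^2=\bigoplus_{k\ge0}B^k\mathcal K,\qquad L^2(\T)=\bigoplus_{k\in\mathbb Z}B^k\mathcal K.$$
This gives a unitary map onto $L^2(\T)\otimes\C^m$ which carries multiplication by $B$ to multiplication by $u$, and $\calP$ to $\calP\otimes1$.

Follow it by the Cayley transform. Multiplication by $g(\mathcal R)$ becomes multiplication by $g(x)$ on $L^2(\R)\otimes\C^m$, for every bounded Borel function $g$. The operator $\calP$ becomes $m$ copies of a half-plane Hardy projection, with kernel $\pm1/(2\pi i(x-x'))$ off the diagonal. The sets $I$ and $Z$ become $\{x>0\}$ and $\{x_1<|x|<x_2\}$. The unitary substitution $x=e^s$, $x'=-e^{s'}$ turns the kernel into a unimodular constant times $1/(4\pi\cosh\frac{s-s'}2)$.
\end{proof}

\section{Wavefunctions near the edge}\label{sec3}

Put
$$\delta_n=\frac{\log^2n}{\sqrt n},\qquad\calB=\{z\,;\ \dist(z,\Gamma)\le2\delta_n\}.$$
We first collect the known results that we use.

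For $\tau\le1$ close to $1$, the curves $\Gamma_\tau=\partial S_\tau$ are analytic Jordan curves depending smoothly on $\tau$; see \cite[Section 2]{HW}. Let $\phi_\tau$ be the normalized exterior conformal map. Let $q_\tau,h_\tau$ be analytic outside $S_\tau$ and real at $\infty$, with real parts $Q$ and $\frac12\log\Delta Q$ on $\Gamma_\tau$. These three functions continue analytically to a fixed neighbourhood of $\Gamma$, smoothly in $\tau$.

The harmonic function $V_\tau=2\tau\log|\phi_\tau|+\re q_\tau$ equals $\check Q_\tau$ outside $S_\tau$, and $Q-V_\tau$ vanishes on $\Gamma_\tau$ together with its gradient. For $z$ near $\Gamma$, with $d=\dist(z,\Gamma_\tau)$, we thus have
\begin{equation}\label{quad}
(Q-V_\tau)(z)=2\Delta Q(z)\,d^2+\bigO(d^3).
\end{equation}

Write $Q(z,w)$ for the polarization of $Q$ near the diagonal. It is analytic in $(z,\bar w)$, and $Q(z,z)=Q(z)$.

\begin{lem}\label{known}
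{\rm(a)} Uniformly for $z\in\C$ and $\tau\le 1$ close to $1$,
$$\sum_{j<\tau n}|e_{j,n}(z)|^2\le Cne^{-n(Q-\check Q_\tau)(z)}.$$

{\rm(b)} For $z\in S$ and $w\in\C$,
$$|K_n(z,w)|\le Cne^{-c\sqrt n\min(|z-w|,\,\dist(z,\Gamma))}.$$

{\rm(c)} For $z\in S\setminus\calB$ and $|z-w|<\delta_n$,
$$K_n(z,w)=n\,\partial_z\bar\partial_wQ(z,w)\,e^{n(Q(z,w)-\frac12Q(z)-\frac12Q(w))}+\bigO(1).$$

{\rm(d)} For $\tau=j/n\le1$ close to $1$, put
$$E_{j,n}=\Big(\frac n{2\pi}\Big)^{1/4}\sqrt{\phi_\tau'}\,\phi_\tau^j\,e^{\frac12h_\tau}e^{\frac n2(q_\tau-Q)}.$$
Then $\|e_{j,n}-E_{j,n}\|_{L^2(\calB)}\le C/n$.
\end{lem}

Parts (a) and (b) are from \cite[Sections 3 and 8]{AHM1}; see also \cite{AO}. Part (c) is from \cite[Section 3]{AHM2}; see also \cite{A}. Part (d) is the leading term of the $L^2$-expansion of Hedenmalm and Wennman \cite[Section 3]{HW}, restricted to $\calB$.

By (a), \eqref{quad} and the assumptions on $Q$, we have $K_n(z,z)\le Cn$, and the integral of $K_n(z,z)$ over $\C\setminus(S\cup\calB)$ is negligible.

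Let $E=E_{n,n}$ and $\mu=-\partial_\tau\log\phi_\tau|_{\tau=1}$. Let $L=\lfloor M\sqrt n\log^2n\rfloor$, where $M$ is a large constant. Define
$$\tilde E_k=E\,\phi^{-k}e^{-k^2\mu/(2n)},\qquad\tilde K_n(z,w)=\sum_{k=1}^L\tilde E_k(z)\overline{\tilde E_k(w)}.$$

\begin{lem}\label{wave}
We have $\re\mu=|\phi'|^2/(2\Delta Q)$ on $\Gamma$. On $\calB$ we have $|\tilde E_k|\le Cn^{1/4}$ for $0\le k\le L$, and $\tilde E_L$ is negligible. Moreover
\begin{equation}\label{HS}
\|K_n-\tilde K_n\|_{L^2(\calB\times\calB)}\lesssim n^{-1/4}.
\end{equation}
\end{lem}

\begin{proof}
Since $Q-V_\tau$ and its gradient vanish on $\Gamma_\tau$, so does $\partial_\tau V_\tau$. Comparing the growth at infinity, we get $\partial_\tau V_\tau=2\log|\phi_\tau|$. By the normalizations at infinity,
\begin{equation}\label{flow}
\partial_\tau(2\tau\log\phi_\tau+q_\tau)=2\log\phi_\tau.
\end{equation}
Let $s$ be the outward normal speed of $\Gamma_\tau$ at $\tau=1$. Differentiating the identity $\nabla(Q-V_\tau)=0$ along the motion gives $4s\Delta Q=2|\phi'|$. Differentiating $\log|\phi_\tau|=0$ gives $\re\mu=s|\phi'|$. This proves the first assertion.

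Now let $\tau=1-k/n$ with $k\le L$. Integrating \eqref{flow} and using Taylor's formula, we find on $\calB$ that
$$E_{n-k,n}=\tilde E_k\cdot\big(1+\bigO(k/n+k^3/n^2)\big),\qquad k/n+k^3/n^2\lesssim n^{-1/2}.$$
Also $|E_{n-k,n}|\le Cn^{1/4}e^{-n(Q-V_\tau)/2}$, so $|\tilde E_k|\le Cn^{1/4}$ by \eqref{quad}.

If $M$ is large and $\tau=1-L/n$, then $\dist(\calB,S_\tau)\ge\delta_n$. By \eqref{quad} and Lemma \ref{known}(a), both $\tilde E_L$ and $\sum_{j<n-L}|e_{j,n}|^2$ are negligible on $\calB$.

Finally, let $X,\tilde X:\C^L\to L^2(\calB)$ have the columns $e_{n-k,n}$ and $\tilde E_k$ respectively. Then $\|X\|\le1$ by orthonormality. By Lemma \ref{known}(d) and the estimate above, each column of $X-\tilde X$ has norm $\lesssim n^{-1/2}$. Hence $\|X-\tilde X\|_2\lesssim\sqrt{L/n}\lesssim n^{-1/4}$. The same bound follows for $\|XX^*-\tilde X\tilde X^*\|_2$, which proves \eqref{HS}.
\end{proof}

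\section{Approximations of the correlation kernel}\label{sec4}

From now on we write
$$T=K_n^\Omega,\qquad F(Z)=F[T_Z],\qquad\eps=1/100.$$
The \emph{vertices} are the crossing points, the corners, and finitely many auxiliary points of $\partial\Omega$ in the interior of $S$. The auxiliary points are regarded as corners of angle $\pi$. They are chosen so that the vertices divide $\partial\Omega\cap S$ into simple analytic arcs $\gamma$, each with two distinct endpoints.

\subsection{Along the edge}
Put $\omega=\phi/|\phi|:\calB\to\T$. The image of the measure $|E|^2\1_\calB\,dA$ under $\omega$ has a density $w_n$ with respect to $|du|/2\pi$. We have
$$|E|^2=\sqrt{\frac n{2\pi}}\,|\phi'|\,e^{\re h}\,e^{-n(Q-V_1)},$$
so \eqref{quad} and Laplace's method give $w_n=1+\bigO(n^{-1/2})$.

Set $\hat E=E/\sqrt{w_n\circ\omega}$. Then $\calU g=\hat E\cdot(g\circ\omega)$ is an isometry of $L^2(\T)$ into $L^2(\calB)$, and $\calU\1_I=\1_{\omega^{-1}(I)}\,\calU$. Off the set $\omega(z)=\omega(w)$, the projection $\calS_n=\calU\calP\calU^*$ has the kernel
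$$\calS_n(z,w)=\frac{\hat E(z)\overline{\hat E(w)}}{\omega(z)\overline{\omega(w)}-1}.$$
The next lemma extends the Szeg\H{o} type asymptotics of \cite{AC,AJ} down to distances of order $\delta_n$. As in \cite{AC}, the proof is by summation by parts.

\begin{lem}\label{szego}
If $z,w\in\calB$ and $|z-w|\ge C\delta_n$ with $C$ large, then
$$\tilde K_n(z,w)-\calS_n(z,w)\lesssim|z-w|^{-2}.$$
\end{lem}

\begin{proof}
Put $\lambda=\phi(z)\overline{\phi(w)}$ and $a_k=e^{-k^2(\mu(z)+\overline{\mu(w)})/(2n)}$. Then
$$(\lambda-1)^2\sum_{k=1}^L\frac{a_k}{\lambda^k}=\lambda a_1+a_2-2a_1+\sum_{k=1}^{L-2}\frac{a_{k+2}-2a_{k+1}+a_k}{\lambda^k}+\bigO\Big(\frac{|a_L|}{|\lambda|^L}\Big).$$
Here $\lambda a_1+a_2-2a_1=\lambda-1+\bigO(1/n)$, and $a_{k+2}-2a_{k+1}+a_k\lesssim|a_k|/n$.

Multiply by $E(z)\overline{E(w)}$. By Lemma \ref{wave}, $|E(z)E(w)\lambda^{-k}a_k|\le C\sqrt n$, and this product is negligible for $k=L$. Since $L\sqrt n/n\lesssim1$, we obtain
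$$\tilde K_n(z,w)-\frac{E(z)\overline{E(w)}}{\lambda-1}\lesssim\frac1{|\lambda-1|^2}.$$

We have $\lambda=\omega(z)\overline{\omega(w)}+\bigO(\delta_n)$, so $|\lambda-1|\ge c|z-w|$. Replacing $\lambda$ by $\omega(z)\overline{\omega(w)}$ costs $\bigO(\sqrt n\,\delta_n|z-w|^{-2})$, and replacing $E$ by $\hat E$ costs $\bigO(|z-w|^{-1})$.
\end{proof}

\subsection{At the vertices}
For a vertex $v$, let $D_v(R)$ be the disc with centre $v$ and radius $R/\sqrt{n\Delta Q(v)}$. We rescale by
$$z=v+\frac{\nu\zeta}{\sqrt{n\Delta Q(v)}},\qquad w=v+\frac{\nu\xi}{\sqrt{n\Delta Q(v)}},\qquad|\nu|=1.$$

At a crossing point, $\nu$ is the outer normal to $\Gamma$. The tangent cone $\Omega_v$ of the rescaled region is then a half-plane, and we put
$$M_v(R)=F[(H^{\Omega_v})_{\{|\zeta|<R\}}].$$
At a corner we choose $\nu$ so that $\Omega_v=\{0<\arg\zeta<\theta_v\}$, and we define $M_v(R)$ in the same way with $G$ in place of $H$.

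Since $H(\bar\zeta,\bar\xi)=\overline{H(\zeta,\xi)}$, and $H^{\Omega_v}$ is unchanged when $\Omega_v$ is replaced by its complement, the function $M_v$ depends only on $f$, on the type of $v$, and on $\theta_v$.

\begin{lem}\label{vertex}
The difference $F(D_v(R))-M_v(R)$ is small, uniformly for $1\le R\le n^{5\eps}$.
\end{lem}

\begin{proof}
Let $v$ be a crossing point, and let $\calV=2\log\phi+q_1$ near $v$. Multiply the kernels by the cocycle $e^{-\frac{in}2(\im\calV(z)-\im\calV(w))}$, rescale, and divide by $n\Delta Q(v)$. This is a unitary conjugation. We claim that it turns $K_n$ into a kernel $k_n$ with
\begin{equation}\label{loc}
\|k_n-H\|_{L^2(|\zeta|,|\xi|<R)}\lesssim n^{-1/4}+R^5n^{-1/2}.
\end{equation}
By \eqref{quad}, $n(Q-\re\calV)(z)=2x^2+\bigO(R^3n^{-1/2})$.

Suppose first that $z,w\in\calB$. Put $\sigma=|\phi'(v)|/\sqrt{n\Delta Q(v)}$ and $t=k\sigma$. Then
$$\log\phi(z)=\log\phi(v)+\sigma\zeta+\bigO(R^2/n),\qquad\frac{k^2}n\re\mu(v)=\frac{t^2}2.$$
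So the $k$th term of $\tilde K_n$ becomes
$$\frac\sigma{\sqrt{2\pi}}\,e^{-(x+t/2)^2-(x'+t/2)^2-it(y-y')}\,(1+\beta_k),\qquad\beta_k\lesssim R^3n^{-1/2}.$$
The main terms form a Riemann sum for $H$ on the interval $0<t<L\sigma\lesssim1$, and the $t$-derivative of the integrand is $\bigO(R)$. The rest of the integral is negligible when $M$ is large. The pointwise error is thus $\lesssim R^3n^{-1/2}$. With \eqref{HS}, this proves \eqref{loc} on $\calB\times\calB$.

If one of the points lies outside $S\cup\calB$, then $k_n$ and $H$ are negligible, by the Cauchy--Schwarz inequality and their diagonal values. If one of the points lies in $S\setminus\calB$, then $G-H$ is negligible for the same reason. In that case, if $|z-w|\ge\delta_n$, both $k_n$ and $G$ are negligible by Lemma \ref{known}(b). If $|z-w|<\delta_n$, we use Lemma \ref{known}(c). The polarization of $n(Q-\re\calV)$ is $\frac12(\zeta+\bar\xi)^2+\bigO(R^3n^{-1/2})$, so $k_n=G+\bigO(R^3n^{-1/2})$. This proves \eqref{loc}.

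At a corner, choose a holomorphic quadratic polynomial $\calV$ such that $n(Q-\re\calV)=2x^2+\bigO(|\zeta|^3n^{-1/2})$. The last argument then gives \eqref{loc} with $G$ in place of $H$.

In the disc $|\zeta|<R$, the rescaled region differs from $\Omega_v$ by a set of area $\bigO(R^3n^{-1/2})$. This causes a Hilbert--Schmidt error $\bigO(R^{3/2}n^{-1/4})$. The model operator has Hilbert--Schmidt norm $\bigO(R)$ and trace norm $\bigO(R^2)$. By Lemma \ref{pert}(a) with $\Pi=1$,
$$F(D_v(R))-M_v(R)\lesssim R^{5/2}n^{-1/4}+R^6n^{-1/2}\lesssim n^{-1/8}.\qedhere$$
\end{proof}

\subsection{Along the cut}
Let $\gamma$ be one of the arcs, and put $\lambda_\gamma=\int_\gamma\sqrt{\Delta Q}\,|dz|$. Parametrize $\gamma$ by $\psi(iy)$, $0\le y\le\lambda_\gamma$, with unit speed in the metric $\sqrt{\Delta Q}\,|dz|$. Then $\psi$ extends to a conformal map of a neighbourhood of the segment $[0,i\lambda_\gamma]$. Fix a small $c_0>0$ and put
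$$Z_\gamma(y_1,y_2)=\psi\big(\{|\re z|\le c_0\delta_n,\ y_1\le\im z\le y_2\}\big).$$

\begin{lem}\label{tube}
The difference $F(Z_\gamma(y_1,y_2))-\Theta(\sqrt n\,(y_2-y_1))$ is small, uniformly for $cn^{\eps-1/2}\le y_1<y_2\le\lambda_\gamma-cn^{\eps-1/2}$.
\end{lem}

\begin{proof}
Work in the coordinate $\psi^{-1}$, in which $\partial\Omega$ is the imaginary axis and $\Delta(Q\circ\psi)=1$ on the segment. Let $\calV$ be holomorphic near the segment, with $\calV'=2\partial(Q\circ\psi)$ on it and $\re\calV(0)=Q(\psi(0))$. Then $D=Q\circ\psi-\re\calV$ vanishes on the segment together with its gradient. In terms of
$$X=\frac{z+\bar w}2,\qquad Y=\frac{z-\bar w}{2i},$$
its polarization satisfies
$$D(z,w)=2X^2+\beta(Y)X^3+\bigO(X^4),\qquad\partial_z\bar\partial_wD=1+\tfrac32\beta(Y)X+\bigO(X^2).$$
Here $\beta$ is analytic, and real on the real axis.

Transfer $K_n$ by the unitary map $g\mapsto\psi'\cdot g\circ\psi$, remove the cocycle $e^{\frac{in}2(\im\calV(z)-\im\calV(w))}$, and rescale by $\zeta=\sqrt n\,z$, $\xi=\sqrt n\,w$. Call the resulting kernel $k_n$.

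For $|z-w|\ge c_0\delta_n$, both $k_n$ and $G$ are negligible. For $|z-w|<c_0\delta_n$, Lemma \ref{known}(c) gives
$$k_n=\partial_z\bar\partial_wD\cdot e^{n(D(z,w)-\frac12D(z)-\frac12D(w))}+\bigO(1/n).$$
Hence $k_n-G\cdot(1+\chi)\lesssim1/n$, where
$$\chi=\beta(Y)\big(\tfrac32X+nX^3\big)-\tfrac n2\beta(\im z)(\re z)^3-\tfrac n2\beta(\im w)(\re w)^3\lesssim n^{-1/2}.$$

Let $Jg(\zeta)=\overline{g(-\bar\zeta)}$. Conjugation by $J$ replaces a kernel $k(\zeta,\xi)$ by $\overline{k(-\bar\zeta,-\bar\xi)}$. It fixes $G$, the rectangle, and the condition that two points lie on opposite sides of the axis. It sends $X$ to $-X$ and fixes $Y$, so it sends $\chi$ to $-\chi$.

Let $T_0$ be the compression of $G^{\{x<0\}}$ to the rescaled rectangle, and let $T_0+T_1$ be the corresponding operator for $k_n$. The pairs with $|z-w|<c_0\delta_n$ have measure $\lesssim\sqrt n$ after rescaling. Therefore
$$\|T_0\|_2\lesssim n^{1/4},\qquad\|T_1\|_2\lesssim n^{-1/4},\qquad\|T_1+JT_1J\|_2\lesssim n^{-3/4}.$$
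Lemma \ref{pert}(b) gives $F[T_0+T_1]-F[T_0]\lesssim n^{-1/2}$. Finally, widening the rectangle to a full strip changes $T_0$ negligibly in Hilbert--Schmidt norm, and Lemma \ref{pert}(a) applies.
\end{proof}

\section{Localization of the trace}\label{sec5}

Lemma \ref{pert}(a) with $\Pi=\1_Y$ shows that
\begin{equation}\label{remove}
F(Z)-F(Z\setminus Y)\lesssim\|T\1_Y\|_2^2+n^{-1}.
\end{equation}
Since $\|T\1_Y\|_2^2\le\int_YK_n(z,z)\,dA$, and by Lemma \ref{known}, the right side is small in each of the following cases:
\begin{enumerate}
\item $n$ times the area of $Y$ is small;
\item $Y$ does not meet $S\cup\calB$;
\item $Y\subset S\setminus\calB$ and $\dist(Y,\partial\Omega)\ge c\delta_n$.
\end{enumerate}
In particular, up to a small error, any set $Z$ may be replaced by $Z\cap\calN$, where
$$\calN=\calB\cup\{z\in S\,;\ \dist(z,\partial\Omega)\le\delta_n\}.$$

Let $d(z)$ be the distance from $z$ to the set of crossing points. By transversality, if $z\in\calB$ and $d(z)\ge cn^{\eps-1/2}$, then
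\begin{equation}\label{sep}
|z-w|\ge c'd(z)\quad\text{whenever }\1_\Omega(w)\ne\1_\Omega(z).
\end{equation}

\begin{lem}\label{replace}
Let $\calB'\subset\calB$ be a set on which $d(z)\ge cn^{\eps-1/2}$. Define $T^\flat$ on $L^2(\calN)$ like $T_\calN$, but with $K_n$ replaced by $\calS_n$ at all pairs in $\calB\times\calB$ having at least one point in $\calB'$. Then $\|T^\flat-T_\calN\|_2\lesssim n^{-\eps}$, and $F(Z)-F[T^\flat_Z]$ is small, uniformly for $Z\subset\calN$.
\end{lem}

\begin{proof}
For $z\in\calB'$ and $k=2,4$, the integral of $|z-w|^{-k}$ over those $w\in\calB$ which satisfy $|z-w|\ge c'd(z)$ is at most $C\delta_nd(z)^{1-k}$. By \eqref{HS}, \eqref{sep} and Lemma \ref{szego},
$$\|T^\flat-T_\calN\|_2^2\lesssim n^{-1/2}+\delta_n^2\int_{cn^{\eps-1/2}}^\infty\frac{ds}{s^3}\lesssim n^{-2\eps}.$$

Similarly, $|\calS_n(z,w)|\le C\sqrt n/|z-w|$ at the pairs in question, which gives $\|T_\calN\1_{\calB'}\|_2\lesssim1$. Here the pairs with $w\in\calN\setminus\calB$ contribute negligibly, by \eqref{sep} and Lemma \ref{known}(b).

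Next, $\calB'$ is a union of $\bigO(\log n)$ pieces, each of diameter at most its distance to the crossing points. By \eqref{sep} and Lemma \ref{arcs}(a), the part of $T^\flat$ coming from $\calS_n$ has trace norm $\bigO(\log n)$. The remaining part has rank $\bigO(n)$ and bounded norm. We conclude by Lemma \ref{pert}(a) with $\Pi=\1_{\calB'}$.
\end{proof}

For each vertex choose radii $r_v,R_v$ with
\begin{equation}\label{radii}
cn^\eps\le r_v\le Cn^\eps,\qquad n^{2\eps}\le R_v\le n^{5\eps},
\end{equation}
and put
$$\mathcal D=\bigcup_vD_v(r_v),\qquad\mathcal D'=\bigcup_vD_v(R_v).$$

\begin{lem}\label{split}
Uniformly in the radii \eqref{radii},
$$F(\C)=\sum_vF(D_v(R_v))+F(\calN\setminus\mathcal D)-\sum_vF\big(\calN\cap D_v(R_v)\setminus\mathcal D\big)+\bigO\big((\log n)^{-1/4}\big).$$
\end{lem}

\begin{proof}
Put $N=\lfloor\eps\log n\rfloor$ and $\kappa_v=(R_v/r_v)^{1/(N-1)}$. Then $2\le\kappa_v\le60$ for large $n$. Partition $\calN$ into the sets $Z_0=\calN\cap\mathcal D$, $Z_N=\calN\setminus\mathcal D'$, and
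$$Z_i=\calN\cap\bigcup_v\big(D_v(\kappa_v^ir_v)\setminus D_v(\kappa_v^{i-1}r_v)\big),\qquad0<i<N.$$
Form $T^\flat$ with $\calB'=\calB\setminus\mathcal D$. Then $\|T^\flat\|\le\frac12+o(1)$. We verify \eqref{block} for $T^\flat$ and $\Pi_i=\1_{Z_i}$. Let $i<j$.

\emph{Pairs in $\calB\times\calB$.} Let $Y$ be the part of $Z_i\cap\calB$ near a crossing point $p$ which lies on one side of $\partial\Omega$. Let $Y'$ be the part of $Z_j\cap\calB$ on the other side. The set $\omega(Y)$ has diameter at most $C\kappa_p^in^{\eps-1/2}$. By \eqref{sep}, its distance to $\omega(Y')$ is at least $c\kappa_p^jn^{\eps-1/2}$. Lemma \ref{arcs}(a) gives
$$\|\1_Y\calS_n\1_{Y'}\|_1\le C2^{-(j-i)/2}.$$

\emph{Pairs with a point outside $\calB$.} By Lemma \ref{known}(b), the kernel is negligible unless $|z-w|\le\delta_n$. This inequality forces $j=i+1$. It also forces both points into a disc $D$ of radius $C\delta_n$ about one of boundedly many points $z_0$, at which an arc $\gamma$ crosses a circle separating $Z_i$ from $Z_j$.

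The part of the block not coming from such products $D\times D$ has rank $\bigO(n)$ and negligible Hilbert--Schmidt norm. Its trace norm is therefore negligible, and in particular $\bigO(e^{-N})$.

It remains to bound $\|\1_YK_n\1_{Y'}\|_1$, where $Y,Y'\subset D$ are separated both by $\gamma$ and by the circle. These two curves cross almost orthogonally at $z_0$. Hence $|z-z_0|\le C|z-w|$ for $z\in Y$ and $w\in Y'$, and so
$$\dist(u,Y)+\dist(u,Y')\ge c|u-z_0|,\qquad u\in\C.$$
Also $\dist(z_0,\Gamma)\ge cn^{\eps-1/2}$. For $|u-z_0|\le n^{(\eps-1)/2}$, Lemma \ref{known}(b) thus bounds the integrand in \eqref{fact} by $Cne^{-c\sqrt n|u-z_0|}$, whose integral is $\bigO(1)$. The other $u$ contribute negligibly, by the Cauchy--Schwarz inequality and Lemma \ref{known}(a),(b). This proves \eqref{block}.

Lemmas \ref{glue} and \ref{replace} now give
$$F(\calN)=F(\calN\cap\mathcal D')+F(\calN\setminus\mathcal D)-F(\calN\cap\mathcal D'\setminus\mathcal D)+\bigO(N^{-1/4}).$$

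Finally, let $Z\subset\calN\cap\mathcal D'$. Then $\|T_Z\|_2\le Cn^{5\eps}$. The part of $T_Z$ joining different discs has Hilbert--Schmidt norm
$$\lesssim n^{-1/4}+\sqrt n\,\delta_nn^{5\eps-1/2}\lesssim n^{-1/4}.$$
This follows from \eqref{HS} and Lemma \ref{szego} for pairs in $\calB\times\calB$, and from Lemma \ref{known}(b) for the other pairs. By Lemma \ref{pert}(a), $F(Z)-\sum_vF(Z\cap D_v(R_v))$ is small. An application of \eqref{remove} finishes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec6}

\subsection{Proof of Theorem \ref{main}}
Write $\sfa=\sfa(f)$ and $\sfk=\sfk(f)$. In this subsection, $\approx$ denotes equality up to $\bigO((\log n)^{-1/4})$, uniformly in the radii $R_v$.

Let $\rho$ be the function in Lemma \ref{arcs}(b), formed from $u_i=\phi(p_i)$ and $u_i'=\phi(p_i')$. For a crossing point $p$, define $\ell_p>0$ by
$$\min(\rho(u),1/\rho(u))\sim\ell_p|u-\phi(p)|,\qquad u\to\phi(p).$$
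Then
$$\prod_p\ell_p=\bigg(\frac{\prod_{i<j}|u_i-u_j||u_i'-u_j'|}{\prod_{i,j}|u_i-u_j'|}\bigg)^2.$$
We choose $r_q=n^\eps$ at the corners and
$$r_p=\frac{n^\eps\sqrt{\Delta Q(p)}}{\ell_p|\phi'(p)|}$$
at the crossing points. By \eqref{Wexp},
\begin{equation}\label{sumr}
\sum_p\log r_p=2m\eps\log n+W(\Omega).
\end{equation}

The set $\calN\setminus\mathcal D$ is the union of $\calB\setminus\mathcal D$ and one tube about each arc $\gamma$. These pieces are at mutual distance at least $cn^{\eps-1/2}$, and the tubes are at least that far from $\Gamma$. By Lemmas \ref{known}(b) and \ref{pert}(a), $F$ is additive over the pieces up to a small error. The same holds inside each annulus in Lemma \ref{split}.

We shall straighten the circular ends of the pieces. At an end on a circle of Euclidean radius $s$, each replacement below moves the boundary by $\bigO(\delta_n^2/s+s^2)$, along a length $\bigO(\delta_n)$. Since $cn^{\eps-1/2}\le s\le Cn^{5\eps-1/2}$, the area affected, multiplied by $n$, is $\lesssim n^{-\eps}$. By \eqref{remove}, the resulting errors are small.

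\emph{The tubes.} Let $\gamma$ have the endpoints $v,v'$. By \eqref{remove} we may replace its tube by
$$Z_\gamma\big(r_v/\sqrt n,\ \lambda_\gamma-r_{v'}/\sqrt n\big),$$
and the part of the tube in the annulus at $v$ by $Z_\gamma(r_v/\sqrt n,R_v/\sqrt n)$. We do likewise at $v'$. By Lemmas \ref{tube} and \ref{kac}, the total contribution of $\gamma$ to Lemma \ref{split} is
\begin{multline}\label{tubes}
\approx\Theta(\sqrt n\lambda_\gamma-r_v-r_{v'})-\Theta(R_v-r_v)-\Theta(R_{v'}-r_{v'})\\
\approx\sfa\cdot(\sqrt n\lambda_\gamma-R_v-R_{v'})-\sfa_0.
\end{multline}

\emph{The edge.} By the choice of $r_p$, we may replace $\calB\setminus\mathcal D$ by $\omega^{-1}(Z)$, where
$$Z=\{n^{\eps-1/2}<\rho<n^{1/2-\eps}\}.$$
On this set, $z\in\Omega$ if and only if $\omega(z)\in I=\phi(\Omega\cap\Gamma)$. Apply Lemma \ref{replace} with $\calB'=\omega^{-1}(Z)$. The compression of $T^\flat$ to this set is $\calU(\calP^I)_Z\,\calU^*$. Since $\calU$ is an isometry, Lemma \ref{arcs}(b) gives
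$$F(\calB\setminus\mathcal D)\approx m\,\Psi\big((1-2\eps)\log n\big).$$

The part of $\calB$ in the annulus at $p$ is treated in the same way, using Lemma \ref{arcs}(b) for the single arc from $\phi(p)$ to $-\phi(p)$. It gives $\Psi(\log(R_p/r_p))$. By Lemma \ref{kac} and \eqref{sumr}, the total contribution of the edge is
\begin{equation}\label{edge}
\approx\sfk\cdot\big(m\log n+W(\Omega)\big)-\sfk\sum_p\log R_p-m\sfk_0.
\end{equation}

\emph{The vertices.} Define
$$m_p(R)=M_p(R)-\sfa R-\sfk\log R-\tfrac12(\sfa_0+\sfk_0)$$
at a crossing point, and
$$m_q(R)=M_q(R)-2\sfa R-\sfa_0$$
at a corner. One arc $\gamma$ ends at each crossing point, and two end at each corner. Combining \eqref{reform}, Lemmas \ref{vertex} and \ref{split}, \eqref{tubes} and \eqref{edge}, we obtain
\begin{equation}\label{almost}
\Tr f(K_n\1_\Omega K_n)\approx\sfa\sqrt n\sum_\gamma\lambda_\gamma+\sfk\cdot\big(m\log n+W(\Omega)\big)+\sum_vm_v(R_v).
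\end{equation}

The functions $m_v$ do not depend on $n$, and the radii $R_v\in[n^{2\eps},n^{5\eps}]$ can be chosen independently of each other. Varying one of them in \eqref{almost} shows that $m_v(R)\approx m_v(R')$ for $R,R'$ in this interval. For large $R$, choose $n$ with $n^{2\eps}\le R<(n+1)^{2\eps}$. It follows that
$$|m_v(R')-m_v(R)|\le C(\log R)^{-1/4},\qquad R\le R'\le R^2.$$
These bounds are summable along the sequence $R,R^2,R^4,\ldots$. Hence the limits
\begin{equation}\label{consts}
\sfc_f(\theta_p)=\lim_{R\to\infty}m_p(R),\qquad\sfb_f(\theta_q)=\lim_{R\to\infty}m_q(R)
\end{equation}
exist, and they are approached at the rate $(\log R)^{-1/4}$. They depend only on $f$ and on the angle, and every angle occurs for some admissible region.

Inserting \eqref{consts} in \eqref{almost} proves the expansion, with an extra term $\sfb_f(\pi)$ for each auxiliary vertex. Adding one more auxiliary vertex does not change the trace, so $\sfb_f(\pi)=0$. \qed

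\subsection{Proofs of the corollaries}
For $\alpha>1$ and $t=1/(1+e^x)$ we have $|dt|/(t(1-t))=dx$ and
$$f_\alpha(t)=\frac{\log(1+e^{-\alpha|x|})-\alpha\log(1+e^{-|x|})}{1-\alpha}.$$
Since $\int_0^\infty\log(1+e^{-\alpha x})\,dx=\pi^2/(12\alpha)$, we get $\sfk(f_\alpha)=\frac1{24}(1+\frac1\alpha)$. The value at $\alpha=1$ follows by dominated convergence. This proves Corollary \ref{entcor}, and with it \eqref{ESformula}.

The number of particles in $\Omega$ is distributed as a sum of independent Bernoulli variables whose parameters are the eigenvalues of $K_n\1_\Omega K_n$; see \cite{HKPV}. Its $k$th cumulant is thus $\Tr g_k(K_n\1_\Omega K_n)$, where
$$g_1(t)=t,\qquad g_{k+1}(t)=t(1-t)g_k'(t).$$
For even $k$, the polynomial $g_k$ is symmetric about $1/2$ and vanishes at $0$, so it is a test function. Moreover,
$$4\pi^2\,\sfk(g_k)=g_{k-1}(1)-g_{k-1}(0).$$
This equals $1$ for $k=2$ and $0$ for $k\ge4$, which proves Corollary \ref{cumcor}.

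Finally, in Corollary \ref{mutual} the union $\Omega_1\cup\Omega_2$ is admissible. Every term in Theorem \ref{main} other than $W$ is additive over the two regions, and the explicit limit follows from \eqref{Wexp}. \qed

\end{document}
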